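\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the Dyson rank conjectures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dyson conjectured in 1944 that the ranks of the partitions of $5n+4$ are
equally distributed mod $5$, and those of the partitions of $7n+5$ mod $7$.
Atkin and Swinnerton-Dyer proved this with elliptic functions. Garvan later
derived the mod $5$ case from Hecke-Rogers series and theta-function
identities, and Li, Lin and Zang have recently obtained both cases from the
involution principle. We prove the mod $5$ case by a short induction on $n$.
The proof uses only finite sums, conjugation, and a symmetry found by Dyson
in 1969. We also reduce the mod $7$ argument of Li, Lin and Zang to a short
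count.
\end{abstract}

\maketitle

\section{A new symmetry of partitions}
\label{sec:intro}

This heading is borrowed from a note that Dyson \cite{Dy69} published in
1969. We shall see that the symmetry described there leads quickly to the
conjectures he had made twenty-five years earlier \cite{Dy44}. Their purpose
was to explain Ramanujan's congruences \cite{Ra19}
$$
p(5n+4)\equiv0\pmod 5,\qquad p(7n+5)\equiv0\pmod 7
$$
for the number $p(n)$ of partitions of $n$.

The \textit{rank} of a partition is obtained by subtracting the number of
parts from the largest part. The empty partition has rank $0$. Among the
partitions of $n$, let $N(m,n)$ count those of rank $m$, and let $N(m,t,n)$
count those whose rank is congruent to $m$ mod $t$. All counting functions
are zero for $n<0$. Conjugation changes the sign of the rank, so
\begin{equation}
N(-m,n)=N(m,n),\qquad N(-m,t,n)=N(m,t,n).
\label{eq:conj}
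\end{equation}

\begin{theorem}[Dyson's rank conjectures]
\label{thm:main}
For every $n\ge0$ and every integer $r$,
\begin{align}
N(r,5,5n+4)&=\tfrac15\,p(5n+4),\label{eq:D5}\\
N(r,7,7n+5)&=\tfrac17\,p(7n+5).\label{eq:D7}
\end{align}
\end{theorem}

The first proof, by Atkin and Swinnerton-Dyer \cite{AS}, rests on identities
between Lambert series and theta-functions, and treats all residue classes
together. Later proofs use Appell-Lerch sums (Hickerson and Mortenson
\cite{HM}) or harmonic Maass forms (Garvan \cite{Ga19}). In 2020 Garvan
\cite{Ga20} found a more elementary proof of \eqref{eq:D5}. He combines two
Hecke-Rogers identities with the $5$-dissections of three theta-products,
and then solves three linear equations whose coefficients are
theta-functions. The unknowns belong to the progressions $5n+1$, $5n+2$ and
$5n+4$.

Very recently Li, Lin and Zang \cite{LLZ} constructed bijections between the
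rank classes, which proves Theorem \ref{thm:main} and more. They start from
Dyson's symmetry and apply the involution principle to a signed set of
states. A state consists of a partition, three integers and a list of
integers, and one of the two involutions is defined by five rules. Their
paths also pass through partitions of numbers in other residue classes.

Our proof of \eqref{eq:D5} occupies Sections \ref{sec:HR} and
\ref{sec:five}. We form two alternating sums of rank counts over the
triangular numbers. By Dyson's symmetry, each vanishes unless a certain
discriminant is a square. When the two sums are compared mod $5$, every term
from outside the progression $5n+4$ cancels, and what remains is the
induction step for \eqref{eq:D5}. No $q$-series identity is used, not even
the pentagonal number theorem.

We owe ideas to both \cite{Ga20} and \cite{LLZ}. Our two sums are the
coefficients of two of Garvan's Hecke-Rogers series, and it was his idea to
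attack \eqref{eq:D5} through the exponents of such series mod $5$. From Li,
Lin and Zang we take the invariant $\Pi$ below, the use of quadratic
nonresidues to avoid its zeros, and the grouping of consecutive rank classes
into blocks. What we add is the direct proof of Theorem \ref{thm:van} and the
cancellation in Section \ref{sec:five}. The proof of \eqref{eq:D7} in Section
\ref{sec:seven} is much closer to \cite{LLZ}, and should be regarded as a
simplification of their argument.

\section{Coefficients of Hecke-Rogers series}
\label{sec:HR}

The goal of this section is Theorem \ref{thm:van}. For integers $s$ and $n$,
let $M(s,n)$ be the number of partitions of $n$ with rank at least $s$, and
put
$$
\Pi(s,n):=6n+s(s-1).
$$
We begin with Dyson's symmetry \cite{Dy69}, in essentially the form given in
\cite[Section 3]{LLZ}, and include its proof.

\begin{lemma}
\label{lem:sym}
If $\Pi(s,n)\ne0$, then $M(s,n)=M(-s-2,\,n-s-1)$.
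\end{lemma}

\begin{proof}
Consider the triples $(i,j,\mu)$ in which $i,j\ge0$ are integers with
$i-j=s+1$, and $\mu$ is a partition of $n-i$ into at most $j$ parts, each at
most $i$. Place a row of length $i$ on top of $\mu$. The triples with $i\ge1$
then give each nonempty partition of $n$ with rank at least $s$ exactly once.
A triple with $i=0$ exists only when $n=0$ and $s\le-1$, and it gives the
empty partition. So the number of triples is $M(s,n)$, unless $(s,n)=(0,0)$.

Interchanging $i$ and $j$ and conjugating $\mu$ is a bijection onto the
triples for the pair $(-s-2,\,n-s-1)$. Since $\Pi$ has the same nonzero value
at both pairs, neither pair is $(0,0)$.
\end{proof}

Let $T_k:=k(k+1)/2$. For $c=1,2$ define the finite sum
\begin{equation}
F_c(s,n):=\sum_{k\in\mathbb Z}(-1)^kM(s-ck,\,n-T_k).
\label{eq:Fdef}
\end{equation}
Since $T_{-1-k}=T_k$, combining the terms $k$ and $-1-k$ gives
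\begin{equation}
F_c(s,n)=\sum_{k\ge0}(-1)^k\sum_{m=s-ck}^{s+ck+c-1}N(m,\,n-T_k).
\label{eq:Fblock}
\end{equation}
Hence, by \eqref{eq:conj},
\begin{equation}
F_1(-s,n)=F_1(s,n),\qquad F_2(-s,n)=F_2(s-1,n).
\label{eq:Fsym}
\end{equation}

\begin{theorem}
\label{thm:van}
For all integers $s$ and $n$,
\begin{align}
F_1(s,n)&=0\quad\text{unless $\Delta_1(s,n):=3s^2+12n+1$ is a square},
\label{eq:van1}\\
F_2(s,n)&=0\quad\text{unless $\Delta_2(s,n):=12s(s+1)-24n+1$ is a square}.
\label{eq:van2}
\end{align}
\end{theorem}

\begin{remark}
In the notation of \cite{Ga20}, $F_c(s,n)$ is the coefficient of $z^{-s}q^n$
in $j(z^c;q)R(z;q)/(1-z)$. The first and third identities of
\cite[Theorem 2.4]{Ga20} expand these two functions as Hecke-Rogers series.
The first goes back to \cite{Ga15}; see also \cite{JZ}. We do not use these
expansions, since we never need the value of a nonzero coefficient.
\end{remark}

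\subsubsection*{Proof of \eqref{eq:van1}}
Suppose that $\Delta_1(s,n)$ is not a square. Then
$$
2\,\Pi(s-k,\,n-T_k)=\Delta_1(s,n)-(2k+s+1)^2\ne0
$$
for every $k$. As $T_k-k=T_{-k}$, Lemma \ref{lem:sym} gives
$$
M(s-k,\,n-T_k)=M(-s-2+k,\,n-s-1-T_{-k}).
$$
Substitute this in \eqref{eq:Fdef}, replace $k$ by $-k$, and use
\eqref{eq:Fsym}. We obtain
$$
F_1(s,n)=F_1(-s-2,\,n-s-1)=F_1(s+2,\,n-s-1).
$$
The step $(s,n)\mapsto(s+2,\,n-s-1)$ preserves $\Delta_1$, so it may be
repeated. Thus $F_1(s,n)=F_1(s+2j,\,n-j(s+j))$ for all $j\ge0$. For large $j$
the second argument is negative, so $F_1(s,n)=0$. \qed

\subsubsection*{Proof of \eqref{eq:van2}}
Suppose that $\Delta_2(s,n)$ is not a square. Both $F_2$ and $\Delta_2$ are
unchanged by $s\mapsto-1-s$, so we may assume that $s\ge0$. This time
$$
4\,\Pi(s-2k,\,n-T_k)=(2k-4s-1)^2-\Delta_2(s,n)\ne0
$$
for every $k$. As $T_k-2k+1=T_{1-k}$, Lemma \ref{lem:sym} gives
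$$
M(s-2k,\,n-T_k)=M(-s-2(1-k),\,n-s-T_{1-k}).
$$
Substitute this in \eqref{eq:Fdef}, replace $k$ by $1-k$, and use
\eqref{eq:Fsym}. We obtain
$$
F_2(s,n)=-F_2(-s,\,n-s)=-F_2(s-1,\,n-s).
$$
If $s=0$, the first equality says that $F_2(0,n)=0$. The step
$(s,n)\mapsto(s-1,\,n-s)$ preserves $\Delta_2$, so the general case follows
by induction on $s$. \qed

\section{Proof of the rank conjecture mod $5$}
\label{sec:five}

\subsection{Blocks of rank classes}
For $k\ge0$ let
$$
W_k(r,n):=\sum_{i=-k}^{k}N(r+i,5,n)
$$
be the total over the block of $2k+1$ consecutive classes centred at $r$. By
\eqref{eq:conj}, it depends on $r$ only through $\pm r$ mod $5$. It does not
depend on $r$ at all if $5$ divides $2k+1$, or if the five numbers $N(m,5,n)$
are equal.

\begin{lemma}
\label{lem:rec}
Let $n\equiv4\pmod5$ and $r\in\{1,2\}$, and put $n_k=n+r-1-T_k$. Then
\begin{equation}
\sum_{k\ge0}(-1)^k\bigl(W_k(k+3,n_k)-W_k(r,n_k)\bigr)=0.
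\label{eq:rec}
\end{equation}
\end{lemma}

\begin{proof}
Summing \eqref{eq:Fblock} over a residue class of $s$ gives
\begin{align*}
\sum_{s\equiv r\ (\mathrm{mod}\ 5)}F_1(s,\,n+r-1)
 &=\sum_{k\ge0}(-1)^k\,W_k(r,n_k),\\
\sum_{s\equiv 2\ (\mathrm{mod}\ 5)}F_2(s,\,n+r-1)
 &=2\sum_{k\ge0}(-1)^k\,W_k(k+3,n_k).
\end{align*}
In the second line we have split the range $2-2k\le m\le 3+2k$ into two
blocks, whose centres $2-k$ and $k+3$ are opposite mod $5$. For every term on
the left of either line, the corresponding number $\Delta_1$ or $\Delta_2$ is
congruent to $2$ mod $5$ when $r=1$, and to $3$ mod $5$ when $r=2$. It is
therefore not a square, and both lines vanish by Theorem \ref{thm:van}.
\end{proof}

\subsection{Completing the proof}
Let $n\ge4$ with $n\equiv4\pmod5$. Assume that the five rank classes have
equal size for every smaller integer congruent to $4$ mod $5$; for negative
integers this is trivial. We examine the terms of \eqref{eq:rec} using the
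following table of residues mod $5$.
$$
\begin{array}{c|rrrrr}
k   & 0 & 1 & 2 & 3 & 4\\
\hline
k+3 & -2 & -1 & 0 & 1 & 2\\
T_k & 0 & 1 & 3 & 1 & 0
\end{array}
$$
The $k$th term is zero if $k\equiv2$, because then $5$ divides $2k+1$. It is
also zero if $k+3\equiv\pm r$. For all other $k$ the table shows that
$T_k\equiv r-1$, so that $n_k\equiv4\pmod5$. The least of these is $k=r-1$,
with $n_k=n$. The rest have $n_k<n$, and their terms are zero by the
induction hypothesis.

So \eqref{eq:rec} reduces to $W_{r-1}(r+2,n)=W_{r-1}(r,n)$. With
$N_m=N(m,5,n)$, the cases $r=1$ and $r=2$ read
$$
N_3=N_1,\qquad N_3+N_4+N_0=N_1+N_2+N_3.
$$
Since $N_4=N_1$ and $N_3=N_2$ by \eqref{eq:conj}, all five numbers are equal.
This proves \eqref{eq:D5}. \qed

\section{Proof of the rank conjecture mod $7$}
\label{sec:seven}

Here we follow the plan of \cite[Section 4]{LLZ}, but count instead of
constructing bijections. A shift of the summation index takes the place of
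their rule (K1), and an induction takes the place of their lists. They work
with the form $16n+x^2$ for the modulus $5$ and with $20n+x^2$ for the modulus
$7$. It turns out that the first form also serves for $7$.

\subsection{Another identity for $M(s,n)$}
By \eqref{eq:conj}, Lemma \ref{lem:sym} can be written as
$$
M(s,n)=p(n-s-1)-M(s+3,\,n-s-1)\qquad(\Pi(s,n)\neq0).
$$
Since $\Pi(s+3,\,n-s-1)=\Pi(s,n)$, we may iterate. This gives Dyson's formula
\begin{equation}
M(s,n)=\sum_{d\ge1}(-1)^{d-1}p\bigl(n-ds-\tfrac12d(3d-1)\bigr)
\label{eq:Mp}
\end{equation}
for all integers $s$ and $n$, of either sign, with $\Pi(s,n)\ne0$.

\begin{lemma}
\label{lem:seven}
Let $a$, $s$, $n$ be integers, and put $w=2s-1-a$ and $n_k=n-k(4k+a)$. If
$\Delta:=3(16n+a^2)+6w^2-2$ is not a square, then
\begin{equation}
\sum_{k\in\mathbb Z}M(s+4k,\,n_k)=\sum_{k\in\mathbb Z}M(s-4k-a,\,n_k).
\label{eq:shift}
\end{equation}
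\end{lemma}

\begin{proof}
With $x=8k+a$, the first arguments of $M$ are $\frac12(w+1\pm x)$, and
$16n_k+x^2=16n+a^2$. Hence
$$
8\,\Pi\bigl(\tfrac12(w+1\pm x),\,n_k\bigr)=\Delta-(x\mp2w)^2\ne0,
$$
so \eqref{eq:Mp} applies to every term. If $e_d=n-ds-\frac12d(3d-1)$, the two
sides of \eqref{eq:shift} become
$$
\sum_{k\in\mathbb Z}\sum_{d\ge1}(-1)^{d-1}p\bigl(e_d-k(4k+4d+a)\bigr)
$$
and
$$
\sum_{k\in\mathbb Z}\sum_{d\ge1}(-1)^{d-1}p\bigl(e_d-(k-d)(4k+a)\bigr).
$$
Both have only finitely many nonzero terms, because the forms
$4k^2\pm4kd+\frac32d^2$ are positive definite. Replacing $k$ by $k+d$ turns
the second sum into the first.
\end{proof}

\subsection{Completing the proof}
Fix $h\in\{0,1,2\}$, let $\ell=2h+1$, and define
\begin{align*}
V(r,n)&:=\sum_{i=-h}^{h}N(r+i,7,n),\\
D(x,n)&:=V(4(\ell+x),n)-V(4(\ell-x),n).
\end{align*}
Note that
\begin{equation}
\sum_{s\equiv r\ (\mathrm{mod}\ 7)}\bigl(M(s,n)-M(s+\ell,n)\bigr)=V(r+h,n).
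\label{eq:V}
\end{equation}
We claim that
\begin{equation}
D(x,n)=0\quad\text{whenever}\quad 16n+x^2\equiv\ell^2+3\pmod7.
\label{eq:claim}
\end{equation}
This is trivial for $n<0$, and we use induction on $n$. Only the residue of
$x$ mod $7$ matters, so we may take $x=a$ with $|a|\le3$.

Let $s\equiv4(a+1)\pmod7$, so that $w\equiv0$. The values of $\Delta$ for $s$
and for $s+\ell$ are then congruent to $3\ell^2$ and $3(3\ell)^2$ mod $7$.
Neither is a square, since $3$ is a quadratic nonresidue mod $7$. Subtract
the two instances of \eqref{eq:shift} and sum over all such $s$. Since
$$
s+4k+h\equiv4(\ell+8k+a),\qquad s-4k-a+h\equiv4(\ell-8k-a)\pmod 7,
$$
equation \eqref{eq:V} gives
$$
\sum_{k\in\mathbb Z}D\bigl(8k+a,\;n-k(4k+a)\bigr)=0.
$$
Every pair of arguments here satisfies the congruence in \eqref{eq:claim}.
As $|a|\le3$, we have $k(4k+a)>0$ for $k\ne0$, so these terms vanish by
induction. Hence $D(a,n)=0$, which proves \eqref{eq:claim}.

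Now let $n\equiv5\pmod7$. Then $16n\equiv3$, and \eqref{eq:claim} with
$x=\ell$ gives $V(\ell,n)=V(0,n)$. Write $N_m=N(m,7,n)$ and use
\eqref{eq:conj}. The cases $h=0,1,2$ become
$$
N_1=N_0,\qquad N_2+2N_3=N_0+2N_1,\qquad 2N_3=N_1+N_2.
$$
These force $N_0=N_1=N_2=N_3$, and \eqref{eq:D7} follows. \qed

\section{Conclusion}
\label{sec:end}

Both rank conjectures follow from conjugation and Dyson's symmetry by finite
counting. For the modulus $5$, the induction hypothesis is the conjecture
itself, and nothing has to be proved about the other progressions. We have
not tried to recover the product formulas for those progressions found in
\cite{AS} and \cite{Ga20}, or the bijections of \cite{LLZ}. Three questions
suggest themselves.
\begin{enumerate}
\item[1.] The induction in Section \ref{sec:seven} carries other residue
classes along with $7n+5$. Is there an equally elementary one that stays
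inside this progression?
\item[2.] Does Section \ref{sec:five} lead to a bijection between the rank
classes mod $5$ that is simpler than the one in \cite{LLZ}?
\item[3.] What are the analogues of Lemma \ref{lem:rec} for the overpartition
rank and the $M_2$-rank? Compare \cite[Section 6, Problem 3]{Ga20}.
\end{enumerate}

\end{document}
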